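\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sc}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Veering Triangulations of Two-Bridge Knot Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the action of a knot group on the veering circle, we show that the complement of a two-bridge knot has a veering triangulation exactly when the knot has continued fraction $[2,2,\ldots,2]$. Thus infinitely many hyperbolic knots in $S^3$ have no veering triangulation, and the smallest of them is $5_2$.
\end{abstract}

\maketitle

\section{Introduction}

Veering triangulations were defined by Agol for mapping tori \cite{Ago11}. They exist only on hyperbolic manifolds \cite{HRST11}, and they encode pseudo-Anosov flows without perfect fits \cite{AT24,LMT23}. In this article we decide, for every two-bridge knot, whether its complement has one.

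The first cusped hyperbolic manifolds without veering triangulations are due to Schmalian \cite{Sch24}, who obtained nineteen of them from data on taut foliations of Dehn fillings of double covers. Schleimer and Segerman \cite{SS26} found some more, and proved that a hyperbolic once-punctured torus bundle has exactly one veering triangulation. Hall \cite{Hal26} gave an obstruction which applies to $165{,}065$ census manifolds, and used it to build the first infinite family. As far as we know, no infinite family of hyperbolic knots in $S^3$ has been shown to lack veering triangulations. The problem of finding the smallest such knot is recorded in \cite{SS26}, where $5_2$ is named as the answer suggested by the veering census.

For two-bridge links the closest result is that of Sakata \cite{Sak16}: the canonical triangulation of a hyperbolic fibred two-bridge link is veering exactly when the slope is $\pm[2,\ldots,2]$. This concerns one particular triangulation. We have to deal with all triangulations, including non-layered ones.

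A veering triangulation picks out a slope on each cusp torus, that of its {\it ladderpoles}, defined below. Our first step is to identify this slope.

\begin{proposition}\label{meridian}
The ladderpoles of a veering triangulation of a two-bridge knot complement are meridians.
\end{proposition}

The second step holds for any veering triangulation. It lets us deduce from a relation in the fundamental group that a given arc is an edge.

\begin{proposition}\label{free}
Let $p\neq q$ be ideal vertices of the universal cover of a veering triangulation. Let $a$ and $b$ be non-trivial deck transformations which fix $p$ and $q$ respectively and are parallel to the ladderpoles. If no edge joins $p$ to $q$, then $\langle a,b\rangle$ is free of rank two.
\end{proposition}

A two-bridge knot group is generated by two meridians, so these propositions give us one edge. We then walk through the Farey graph of the bridge sphere. At each step, either the next two arcs are edges as well, or a ping-pong argument shows that the relator of the knot group is non-trivial. Only one walk survives. Write $K(r)$ for the two-bridge knot of slope $r$, and $[a_1,a_2,\ldots]=1/(a_1+1/(a_2+\cdots))$.

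\begin{theorem}\label{main}
The complement of a two-bridge knot admits a veering triangulation if and only if the knot is, up to mirror image, $K([2,2,\ldots,2])$ with an even number of terms.
\end{theorem}

\begin{corollary}\label{count}
Up to mirror image, exactly one two-bridge knot of crossing number $n\geq3$ has a veering triangulation if $4$ divides $n$, and none does otherwise. The hyperbolic knot of least crossing number without a veering triangulation is $5_2$.
\end{corollary}

The proof uses no computer calculation. By the Agol--Gu\'eritaud construction \cite[Section 4]{LMT23}, none of the excluded complements is the non-singular part of a pseudo-Anosov flow without perfect fits. In contrast with \cite{Sch24}, we make no claim about flows with perfect fits. We also do not treat two-component links.

\section{Acknowledgements}

The circle on which we work is due to Frankel, Schleimer and Segerman \cite{FSS}. Orders on the set of cusps are also used, in other ways, in \cite{Hal26,SS26}. The idea of filling a double cover comes from \cite{Sch24}. The walk through the Farey graph is modelled on Sakuma and Weeks \cite{SW95} and on Bowditch's treatment of Markoff maps \cite{Bow98}.

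\section{Definitions}

\subsection*{The veering circle}
Veering triangulations are finite and transverse, as in \cite{Sch24}: the faces are cooriented, giving a taut structure, and the edges are coloured red and blue in the veering pattern. In the induced triangulation of a cusp torus, the edges joining vertices of equal colour form parallel essential curves, the {\it ladderpoles} \cite{FG13}.

Fix a veering triangulation of an oriented manifold $M$ and put $G=\pi_1(M)$. From now on a {\it cusp} is an ideal vertex of the universal cover. If two cusps $u,y$ are joined in the lifted triangulation, we call them {\it neighbours} and call $uy$ an {\it edge}.

We use the following structure from \cite{FSS}; see also \cite{SS24}. The cusps lie on a circle $\Sc$, on which $G$ acts by orientation-preserving homeomorphisms. Each cusp $u$ has a monotone bi-infinite sequence of {\it tips} in $\Sc-\{u\}$, which converges to $u$ at both ends. Tips are not cusps, and they are alternately of {\it vertical} and {\it horizontal} type. A {\it leaf} of $u$ is a chord from $u$ to one of its tips, and has the type of that tip. A {\it quadrant} of $u$ is an open arc between consecutive tips. All of this is $G$-invariant. For a cusp $y\ne u$, let $Q(u,y)$ be the quadrant of $u$ containing $y$, and let $v(u,y)$ and $h(u,y)$ be its vertical and horizontal ends. Then:
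\begin{itemize}
\item[(C1)] Distinct cusps have no tip in common, and leaves of the same type do not cross.
\item[(C2)] If $uy$ is an edge, then $Q(u,y)\cap Q(y,u)=\emptyset$.
\item[(C3)] The neighbours of $u$ in a quadrant are the vertices, in order, of one lifted ladderpole. They form a monotone bi-infinite sequence converging to the two ends of the quadrant, and consecutive terms span an edge.
\end{itemize}
In the language of \cite{FSS}, our leaves are the upper and lower cusp leaves, and the tips are the endpoints of the branch lines, one for each ladder. Property (C2) says that an edge is the diagonal of a rectangle bounded by cusp leaves.

Arcs $(x,y)$ and $[x,y]$ run anticlockwise from $x$ to $y$, and a chain $x<y<z<\cdots$ lists points in anticlockwise order. If $pq$ is an edge and $Q(p,q)=(h(p,q),v(p,q))$, then (C1) and (C2) give
\begin{equation}\label{hex}
p<v(q,p)<h(p,q)<q<v(p,q)<h(q,p).
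\end{equation}
This condition is symmetric in $p$ and $q$. The reader may wish to draw $p$ and $q$ as the south-west and north-east corners of a rectangle.

\subsection*{Two-bridge knots}
Let $\Sigma$ be the quotient of $\R^2-\Z^2$ by the group generated by the half-turns about lattice points. It is a four-punctured sphere. We identify a slope with the primitive vector (numerator, denominator). Lines of direction $s$ missing $\Z^2$ project to {\it loops of slope $s$}. Segments from $z\in\Z^2$ to $z+s$ project to the two {\it $s$-arcs}. The knot $K(r)$ is the union along $\Sigma$ of two rational tangles, whose strands are parallel to the $1/0$-arcs and to the $r$-arcs respectively. Here $0<r<1$ has odd denominator. The map $\pi_1(\Sigma)\to\pi_1(S^3-K(r))$ is onto. Since $K(1-r)$ is the mirror image of $K(r)$, we assume that the numerator of $r$ is even.

Orient the knot. Each puncture of $\Sigma$ then has a sign, given by the direction in which the knot passes through it. Call $s$ {\it mixed} if the $s$-arcs join punctures of opposite signs. This depends only on $s$ modulo $2$. The slopes $1/0$ and $r$ are mixed, and hence so is $0/1$.

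We need one result of Lee and Sakuma \cite[Main Theorem 2.3]{LS12}: if $r'<r<r''$ are the Farey parents of $r$, then loops with slope in $[0,r']\cup[r'',1]$ are non-trivial in $\pi_1(S^3-K(r))$. In particular:
\begin{itemize}
\item[(LS)] A loop whose slope lies in $[0,1]$ and has smaller denominator than $r$ is non-trivial.
\end{itemize}

\section{Proof of Theorem}

\subsection{The two propositions}

\begin{proof}[Proof of Proposition \ref{meridian}]
Let $l$ be the union of the ladderpoles of one colour. By \cite[Theorem 5.1]{AT24}, filling a once-cusped veering triangulation along a slope which has intersection number at least $2$ with $l$ gives a manifold with a pseudo-Anosov flow. Such a manifold contains an essential lamination, so its fundamental group is infinite \cite{GO89}.

Suppose that the meridian $\mu$ has intersection number $k\geq1$ with $l$. Lift the triangulation to the double cover of the knot complement. The lift of $\mu^2$ has intersection number $2k$ with the preimage of $l$. But filling along it gives the double branched cover of the knot, which is a lens space. Hence $k=0$.
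\end{proof}

A {\it pole element} at a cusp $u$ is a non-trivial element of its stabiliser which is parallel to the ladderpoles.

\begin{lemma}\label{basic}\leavevmode
\begin{itemize}
\item[(a)] Let $pq$ be an edge and $c$ a third cusp. At most one leaf of $c$ separates $p$ from $q$. Such a leaf has one end in $Q(p,q)$ and the other in $Q(q,p)$.
\item[(b)] A cusp $y\neq u$ is a neighbour of $u$ if and only if at least two tips of $y$ lie outside $Q(u,y)$. In that case no edge has its ends in $Q(u,y)$ on opposite sides of $y$.
\item[(c)] Let $g$ be a pole element at $u$. Then $g$ fixes the tips of $u$, and one of $g^{\pm1}$ moves every point of every quadrant of $u$ towards the vertical end of that quadrant. If a leaf has both ends in one quadrant of $u$, then $g$ moves the closed subarc between these ends off itself.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Orient $\Sc$ so that \eqref{hex} holds. By (C1), a vertical leaf separating $p$ from $q$ has its ends in $(p,v(q,p))$ and $(q,v(p,q))$. A horizontal one has its ends in $(h(p,q),q)$ and $(h(q,p),p)$. These four arcs are disjoint, so $c$ does not have separating leaves of both types. The separating leaves of $c$ are consecutive, so there is at most one.

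(b) If $y$ is a neighbour, the ends of $Q(y,u)$ lie outside $Q(u,y)$ by (C2). Conversely, suppose two tips of $y$ lie outside $Q(u,y)$. Their leaves separate any two points of $Q(u,y)$ on opposite sides of $y$, so by (a) no edge joins such points. By (C3), $y$ is then a neighbour of $u$.

(c) The element $g$ translates each lifted ladderpole at $u$ along itself. By (C3) it preserves each quadrant and has no fixed point there. By \eqref{hex}, each leaf of $u$ is crossed by a leaf $\ell$ of a neighbour, and by (C1) the ends of $\ell$ lie in the two adjacent quadrants. If $g$ moved both quadrants in the same rotational direction, then $g\ell$ would cross $\ell$. So the directions alternate, which is the first claim. Similarly, if the subarc in the last claim met its image, then the leaf would cross its image.
\end{proof}

Call a pole element {\it positive} if it moves points towards vertical ends. The following two changes of convention preserve everything stated so far:
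\begin{itemize}
\item[(R)] reverse the orientation of $\Sc$;
\item[(T)] exchange the words vertical and horizontal, and so replace positive elements by their inverses.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{free}]
We may take $a$ and $b$ positive. Let $c,c'$ be the consecutive neighbours of $p$ with $q\in(c,c')\subset Q(p,q)$. Since $cc'$ is an edge, at most one tip of $q$ lies in $(c',c)$.

Suppose there is none. Then $[c',c]$ lies in one quadrant of $q$, and by Lemma \ref{basic}(b) its interior contains no neighbour of $q$. Now $a$ and $b$ shift the neighbours of $p$ and $q$ along each quadrant. So for all $k\neq0$ we have $a^k(c,c')\subset(c',c)$ and $b^k(c',c)\subset(c,c')$, and the ping-pong lemma applies.

Suppose there is one such tip $z$. Using (T) and (R), assume that $z$ is horizontal and that $Q(p,q)=(h(p,q),v(p,q))$. Put $w=h(c,p)$ and $\xi=aw=h(ac,p)$, and note that $ac\in[c',v(p,q))$. By \eqref{hex} for the edges from $p$ to $c$ and to $ac$, both $w$ and $\xi$ lie in $(v(p,q),p)$. The horizontal leaves ending at $w$ and $\xi$ do not cross the leaf from $q$ to $z$. Therefore
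\[c<q<c'\leq ac<\xi<z<w<p.\]
The arcs $[ac,\xi]$ and $[w,c]$ lie in the two quadrants of $q$ adjacent to $z$. By Lemma \ref{basic}(c), $b^{-1}$ moves each of them off itself, towards $z$. Hence
\[c<b\xi<ac<\xi<b^{-1}c<w.\]
Thus the four arcs $[c,b\xi]$, $[ac,\xi]$, $[\xi,b^{-1}c]$, $[w,c]$ have disjoint interiors and do not cover $\Sc$. The element $a$ maps the complement of $[w,c]$ onto $(ac,\xi)$, and $b$ maps the complement of $[\xi,b^{-1}c]$ onto $(c,b\xi)$. Again the ping-pong lemma applies.
\end{proof}

From here on $M=S^3-K(r)$ is assumed to have a veering triangulation. Let $\mu_u$ be the oriented meridian fixing the cusp $u$, so that $\mu_{gu}=g\mu_ug^{-1}$. By Proposition \ref{meridian} we may orient the knot so that every $\mu_u$ is a positive pole element.

\subsection{Zigzags}

A {\it zigzag} is a sequence of cusps $(P_j)_{j\in\Z}$ with
\[P_{j+1}=\mu_{P_j}^{\epsilon_j}P_{j-1},\]
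where the signs $\epsilon_j=\pm1$ alternate. The element $\gamma=\mu_{P_1}^{\epsilon_1}\mu_{P_0}^{\epsilon_0}$ sends $P_{-1}$ to $P_1$ and $P_0$ to $P_2$, so $\gamma P_j=P_{j+2}$ for all $j$. If one pair $P_jP_{j+1}$ is an edge then all are, and we speak of an {\it edge zigzag}. Up to shifting and reversing the indices, an edge lies in two zigzags, one for each choice of signs.

Let $(P_j)$ be an edge zigzag and put
\[p=P_0,\qquad q=P_1,\qquad a=\mu_p,\qquad b=\mu_q.\]
Using (T) and (R) we can arrange that $\epsilon_0=-1$ and that \eqref{hex} holds. We then call the zigzag {\it normalised}. In that case $\gamma=ba^{-1}$. The cusp $P_2=bp$ comes after $p$ in $Q(q,p)$, and $P_3=ba^{-1}q$ comes before $q$ in $bQ(p,q)=Q(P_2,q)$. So $P_0<P_2<P_3<P_1$, and applying powers of $\gamma$ gives
\[\cdots<P_{-2}<P_0<P_2<\cdots<P_3<P_1<P_{-1}<\cdots.\]

Let $L_j$ be the closed arc between $P_{j-1}$ and $P_{j+1}$ which misses $P_j$. It lies in a quadrant of $P_j$. The {\it sides} $I=\bigcup_{j\text{ odd}}L_j$ and $J=\bigcup_{j\text{ even}}L_j$ are disjoint open arcs. We order each side in the direction in which $\gamma$ moves it, and write $\prec$ for this order. For a normalised zigzag it is anticlockwise on $I$ and clockwise on $J$.

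A {\it rim cusp} is a neighbour of some $P_j$ lying in $L_j$. The rim cusps include all the $P_j$, and they cut the sides into closed arcs which we call {\it gaps}. By (C3) the ends of a gap span an edge. Write $y^-$ and $y^+$ for the rim cusps immediately before and after a rim cusp $y$ in the order $\prec$. The {\it window} of the edge $P_iP_{i+1}$ is the union of two gaps: the one between $P_i^-$ and $P_i$, and the one between $P_{i+1}$ and $P_{i+1}^+$. Windows are unaffected by (R), (T) and reindexing.

\begin{lemma}\label{zigzag}
Let $(P_j)$ be an edge zigzag.
\begin{itemize}
\item[(a)] If it is normalised, then
\begin{equation}\label{key}
p<v(q,p)<q^+\leq a^{-1}p^+<h(p,q)<q.
\end{equation}
\item[(b)] The windows of an edge in its two zigzags together cover $\Sc$.
\item[(c)] A cusp in one side is a rim cusp if and only if it has at least two tips in the other side. Moreover, both ends of $Q(P_j,P_{j+1})$ lie in the side containing $P_{j+1}$.
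\end{itemize}
\end{lemma}

\begin{proof}
We take the zigzag to be normalised throughout.

(a) Let $E$ be the neighbour of $p$ immediately clockwise from $q$. Then $q^+=bE$, while $p^+$ is the neighbour of $q$ immediately anticlockwise from $p$. By Lemma \ref{basic}(a) for the edge $pE$, the only tip of $q$ in $(p,E)$ is $v(q,p)$. So $(v(q,p),E]$ lies in a single quadrant $Q'$ of $q$, which $b$ moves clockwise. By \eqref{hex} for $pE$ and by (C1),
\[v(q,p)<v(E,p)<h(p,q)<E.\]
By Lemma \ref{basic}(c), $b$ moves $[v(E,p),E]$ off itself. Hence $q^+\in(v(q,p),h(p,q))$. Applying (R) and (T) and exchanging $p$ with $q$ preserves \eqref{hex} and turns $bE$ into $a^{-1}p^+$. Thus $a^{-1}p^+$ lies in the same arc.

The cusps $a^{-1}p^+$ and $a^{-1}q$ span an edge, and $a^{-1}q\in(h(p,q),E]$. So both lie in $Q'$, as does the neighbour $q^+$ of $q$. By Lemma \ref{basic}(b) they are not on opposite sides of $q^+$. This gives \eqref{key}.

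(b) The window of $pq$ in $(P_j)$ contains $[q^+,q]$. The other zigzag through $pq$ is $(b^{-1}P_j)$, where $pq$ appears as $b^{-1}(P_1P_2)$. Its window there contains $b^{-1}\gamma[p,p^+]=[p,a^{-1}p^+]$. By (a) the two windows cover $[p,q]$. The reindexing $j\mapsto1-j$ keeps the zigzag normalised, and shows that they cover $[q,p]$.

(c) A cusp in a side which is not a rim cusp is interior to a gap. Its leaves to the other side separate the ends of that gap, so by Lemma \ref{basic}(a) it has at most one.

By (a), $h(p,q)\in(q^+,q)\subset J$. The reindexing $j\mapsto-j$, together with (R) and (T), gives $v(p,q)\in J$. As any index can be taken to be $0$, this proves the last claim. In particular the closures of $Q(p,q)$ and $Q(P_2,q)$ lie in $J$, and each $P_j$ has two tips in the opposite side. Finally, let $y$ be a neighbour of $q$ in $(p,P_2)$. By \eqref{hex} for $yq$ and by (C1), we have $h(y,q)\in(h(P_2,q),q)$ and $v(y,q)\in(q,v(p,q))$. Both tips lie in $J$. The same argument applies to every $L_j$.
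\end{proof}

\subsection{Strips in the bridge sphere}

The lines of direction $s$ through lattice points cut the plane into bands. Their lifts cut the universal cover $\widetilde\Sigma$ into {\it $s$-strips}, which meet along lifted $s$-arcs. The inclusion $\Sigma\subset M$ assigns a cusp to each ideal point of $\widetilde\Sigma$, equivariantly for $\pi_1(\Sigma)\to G$.

\begin{lemma}\label{pingpong}
Let $s\neq r$. Suppose that to each lifted $s$-arc $e$ and each $s$-strip $C$ adjacent to $e$ we assign, equivariantly, a finite union $X(e,C)$ of non-degenerate closed arcs of $\Sc$. Then the following cannot both hold.
\begin{itemize}
\item[(i)] For each $e$, the two sets assigned to $e$ cover $\Sc$.
\item[(ii)] Whenever a lifted line of direction $r$ crosses a strip $C$ from $e$ to $e'$, the sets $X(e,C)$ and $X(e',C)$ have disjoint interiors and do not cover $\Sc$.
\end{itemize}
\end{lemma}

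\begin{proof}
A lift of a loop of slope $r$ crosses a sequence of strips $C_i$, entering $C_i$ through $e_{i-1}$ and leaving through $e_i$. By (ii), $X(e_{i+1},C_{i+1})$ is a proper subset of the closure of $\Sc-X(e_i,C_{i+1})$. By (i), this closure lies in $X(e_i,C_i)$. Let $g\in G$ be the element represented by the loop. For some $N>0$ we get
\[gX(e_0,C_0)=X(e_N,C_N)\subsetneq X(e_0,C_0).\]
But the loop bounds a disc in the complement of the tangle of slope $r$, so $g=1$.
\end{proof}

Let $(t,s)$ be a basis of $\Z^2$ consisting of mixed slopes. Given an $s$-strip, choose a lattice point $z$ such that $z$ and $z+t$ lie on the two boundary lines of its band. Let $P_j$ and $P'_j$ be the cusps assigned to the ideal points of the strip over $z+js$ and $z+t+js$. We call these sequences the {\it rows} of the strip.

The half-turn about $z+js$, performed through the strip, lifts to a peripheral deck transformation. Its image in $G$ is $\mu_{P_j}^{\pm1}$ and takes $P_{j-1}$ to $P_{j+1}$. As $s$ is mixed, the signs alternate, so $(P_j)$ is a zigzag. Along the other row the half-turns have the opposite sense, and the punctures have the opposite signs because $t$ is mixed. So $(P'_j)$ is a zigzag with the same signs $\epsilon_j$. The two rows have the same $\gamma$, namely the image of the deck transformation translating the strip by $2s$.

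Call $(t,s)$ {\it aligned} if both rows are edge zigzags and $P'_j\in L_{j-1}$ for all $j$. The rows then have the same ordered sides, and
\begin{equation}\label{aligned}
P_{j-2}\preceq P'_j\preceq P_j\qquad\text{for all }j.
\end{equation}
By Lemma \ref{zigzag}(c) they also have the same rim cusps and the same gaps. All $s$-strips are equivalent under $\pi_1(\Sigma)$. A different choice of strip or of $z$ only shifts the indices, or exchanges $P_j$ with $P'_{k-j}$ for some $k$. So being aligned does not depend on these choices.

If $r=mt+ns$ with $m,n>0$, then a line of direction $r$ crosses the strip between two arcs
\begin{equation}\label{offset}
P_iP_{i+1}\quad\text{and}\quad P'_{i+d}P'_{i+d+1},\qquad\text{where } d\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}.
\end{equation}

\subsection{From one slope to the next}\label{next}

Suppose that $(t,s)$ is aligned, and put $x=t+2s$, which is again mixed. The lifted $x$-arcs in an $s$-strip join $P_j$ to $P'_{j+2}$. Up to translation there are two of them. Call such an arc {\it short} if $P'_{j+2}=P_j^+$. The ends of a short arc span an edge.

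In this subsection we assume that at least one of the two is short. Choose $z$ so that it is $P_0P'_2$, normalise $(P_j)$, and put
\[p=P_0,\quad q=P_1,\quad p'=P'_2,\quad q'=P'_3,\quad a=\mu_p,\quad b=\mu_q,\quad a'=\mu_{P'_4}.\]
Thus $p'=p^+$ and $P'_4=P_2^+$. Let $D$ be the $x$-strip between the arcs $pp'$ and $qq'$, and let $D'$ be the one between $qq'$ and $P_2P'_4$. Using the basis $(s,x)$ and the point $z$, denote the rows of $D$ by $(R_j)$ and $(R'_j)$. At $z$, the half-turn from direction $x$ to direction $-x$ through $D$ has the same sense as the half-turn from $-s$ to $s$ through the $s$-strip. Hence
\[R_{-1}=a^{-1}p',\quad R_0=p,\quad R_1=p',\qquad R'_0=q,\quad R'_1=q'.\]

The situation has a symmetry, which we call the {\it flip}. Relabel by $P_j\leftrightarrow P'_{4-j}$. This is a half-turn of the plane, so it preserves slopes, and it exchanges $D$ with $D'$. It reverses $\prec$ and the signs $\epsilon_j$, so we apply (R) and (T) to restore the normalisation. The flip of \eqref{key} gives
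\begin{equation}\label{keyflip}
P'_4<q'<v(P'_4,q')<a'P_2\leq (q')^-.
\end{equation}

\begin{lemma}\label{both}
If $qq'$ is also short, then $(s,x)$ is aligned.
\end{lemma}

\begin{proof}
Both rows of $D$ are edge zigzags. By \eqref{key}, $R'_1=q^+$ lies in $[p',a^{-1}p']$, which is the arc between $R_1$ and $R_{-1}$ missing $R_0$. The lifted half-turn about $z+s$ which carries $D$ to $D'$ fixes $R'_0=q$, and sends $R_0,R_{-1},R_{-2}$ to $P_2,P'_4,a'P_2$. By \eqref{keyflip}, $q=(q')^-$ lies in the arc $[a'P_2,P_2]$, which misses $P'_4$. So $R'_0$ lies in the arc between $R_{-2}$ and $R_0$ missing $R_{-1}$. The other indices follow by translating along $D$.
\end{proof}

\begin{lemma}\label{one}
If $q'\neq q$ and $qq'$ is not short, then $r$ is not a combination of $s$ and $x$ with positive coefficients.
\end{lemma}

\begin{proof}
Put $c=q^+$ and $c'=(q')^-$, so that $q'<c'\leq c<q$ in $J$. We claim that
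\begin{equation}\label{claim}
c\text{ is a neighbour of }p\text{ and lies in the open arc }(p',a^{-1}p').
\end{equation}
By \eqref{key}, $c\in(p',a^{-1}p']\subset Q(p,p')\subset(p,h(p,q))$. By Lemma \ref{zigzag}(c), $c$ has a horizontal tip $h_c$ and a vertical tip $v_c$ in $I$. We locate them using (C1).

As $c\in(p,h(p,q))$, the same holds for $h_c$, so $p\prec h_c$. The tip $h(q',p')$ lies in $I$ by Lemma \ref{zigzag}(c), and precedes $p'$ by \eqref{hex} for $p'q'$. The arc $(h(q',p'),q')$ misses $c$, so it misses $h_c$. Therefore $p\prec h_c\prec p'$. Next, by \eqref{keyflip} the arc $(P'_4,v(P'_4,q'))$ misses $c$, so it misses $v_c$. Therefore $v_c\prec P'_4$.

The leaf from $c$ to $h_c$ separates the ends of the edge $pp'$. By Lemma \ref{basic}(a) and (C2), $h_c\notin Q(p,p')$. Also $cq$ is an edge, so $Q(c,q)$ is disjoint from $Q(q,c)$. The latter is the quadrant $Q'$ in the proof of Lemma \ref{zigzag}(a), and contains $[c,h(p,q)]$. So one end of $Q(c,q)$ lies in $(h(p,q),q)$, and this is a second tip of $c$ outside $Q(p,p')$. By Lemma \ref{basic}(b), $c$ is a neighbour of $p$.

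The leaves from $c$ to $h_c$ and to $v_c$ both separate $q$ from $P'_4$. So $P'_4=ba^{-1}p'$ is not a neighbour of $q$, whereas $bc$ is one. Hence $c\neq a^{-1}p'$, and \eqref{claim} is proved.

Now suppose that $r$ is a positive combination of $s$ and $x$. We apply Lemma \ref{pingpong} to the $x$-strips. To a translate of the arc $pp'$, which is an edge, assign in each adjacent strip its window in the row of that strip. To the arc $qq'$ assign
\[X(qq',D)=[p',c],\qquad X(qq',D')=[c',P_2],\]
and extend equivariantly. These two arcs cover $\Sc$, since $p'\leq P_2<c'\leq c$. Together with Lemma \ref{zigzag}(b), this gives (i).

The flip exchanges the two sets assigned to $qq'$. So it suffices to check (ii) for a line which crosses $D$ and meets $qq'=R'_0R'_1$. By \eqref{offset}, it meets the other row in $R_iR_{i+1}$ for some $i\leq0$. The rim cusps of $(R_j)$ in $[p',a^{-1}p']$ are the neighbours of $p$ in that arc. A gap in that arc belongs to a window only if it ends at $R_{-1}$, for the window of $R_{-2}R_{-1}$, or at $R_1$, for the window of $R_1R_2$. By \eqref{claim}, $[p',c]$ is a union of gaps, none of which ends at $R_{-1}$. Thus it shares no gap with the window of $R_iR_{i+1}$ for $i\leq0$. Gaps never cover $\Sc$, so (ii) holds. This contradicts Lemma \ref{pingpong}.
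\end{proof}

\subsection{The induction}

Define vectors by $r_{-1}=1/0$, $r_0=0/1$ and $r_{k+1}=r_{k-1}+2r_k$. For $k\geq1$ the slope $r_k$ is $[2,\ldots,2]$ with $k$ terms. All the $r_k$ are mixed.

\begin{lemma}\label{step}
Suppose that $(t,s)=(r_{k-1},r_k)$ is aligned and that $r=mt+ns$ with $m,n>0$. Then either $r=r_{k+1}$, or else $n>2m$ and $(r_k,r_{k+1})$ is aligned.
\end{lemma}

\begin{proof}
Put $x=r_{k+1}$ and suppose that $r\neq x$, that is, $n\neq2m$.

If the two ends of a lifted arc of mixed slope are assigned the same cusp $u$, then the loop around that arc represents $\mu_u\mu_u^{-1}=1$. So (LS) has two consequences for \eqref{aligned}.
\begin{itemize}
\item[-] If $n<m$, then $P'_j\neq P_j$ for all $j$. Indeed $r<1$ forces $k\geq1$, so $t$ lies in $[0,1]$ and has smaller denominator than $r$.
\item[-] If $n>m$, then $P'_{j+2}\neq P_j$ for all $j$. Indeed $r=m(t+s)+(n-m)s$ has larger denominator than $x=(t+s)+s$.
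\end{itemize}

Assign to each lifted $s$-arc, in each adjacent strip, its window in the row of that strip. The half-turns through the two adjacent strips have opposite senses, so these rows are the two zigzags of the edge. By Lemma \ref{zigzag}(b), condition (i) of Lemma \ref{pingpong} holds. So (ii) fails, and for some $i$ and $d$ the windows of the two arcs in \eqref{offset} share a gap. Note that $d=0$ requires $n<m$, and $d\geq2$ requires $n>m$.

If $d$ is even, a common gap means that $P_j=P'_{j+d}$ for $j=i$ or $j=i+1$. This is excluded by \eqref{aligned} and the two statements above. So $d$ is odd. The gap before $P_i$ is not the gap after $P'_{i+d+1}$, since $P_i\preceq P'_{i+d+1}$. Hence the gap after $P_{i+1}$ is the gap before $P'_{i+d}$, which says that
\[P'_{i+d}=P_{i+1}^+.\]
This fails for $d=1$, since $P'_{i+1}\preceq P_{i+1}$. It fails for $d\geq5$, since then $P_{i+1}\prec P_{i+3}\prec P'_{i+d}$. Therefore $d=3$. It follows that $n>2m$, and that one of the $x$-arcs is short.

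Now $r=(n-2m)s+mx$ is a positive combination of $s$ and $x$. In the notation of Section \ref{next} we have $q'\neq q$, because $n>m$. By Lemma \ref{one} both $x$-arcs are short, and by Lemma \ref{both} the pair $(s,x)$ is aligned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S^3-K(r)$ has a veering triangulation, and take $(t,s)=(r_{-1},r_0)$. The $t$-arcs are parallel to strands of the knot, so $P'_j=P_j$ for all $j$. The peripheral elements at the four corners of a lifted unit square generate $\pi_1(\Sigma)$. Hence $G=\langle\mu_{P_0},\mu_{P_1}\rangle$. As $G$ contains $\Z^2$, it is neither cyclic nor free. By Proposition \ref{free}, $P_0P_1$ is an edge. Thus $(r_{-1},r_0)$ is aligned.

We now apply Lemma \ref{step} repeatedly. Each time the second alternative holds, the coefficients $(m,n)$ are replaced by the positive pair $(n-2m,m)$, whose sum is smaller. So eventually $r=r_k$ for some $k\geq1$. The denominator of $r_k$ is odd exactly when $k$ is even.

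The converse is known \cite{Sak16}, and we recall a short argument. The knot $K(r_{2g})$ bounds a linear plumbing of $2g$ Hopf bands of alternating signs. It is therefore fibred, with monodromy conjugate to $T_AT_B^{-1}$, where $A$ and $B$ are the unions of the odd and the even core curves. The complement of $A\cup B$ in the fibre is a single punctured disc. By Thurston's construction \cite{Thu88}, the monodromy is pseudo-Anosov and has no singularity away from the puncture. So Agol's construction \cite{Ago11} gives a veering triangulation of the knot complement itself.
\end{proof}

\section{More Examples}

\begin{proof}[Proof of Corollary \ref{count}]
The standard alternating diagram of $K(r_{2g})$ is reduced and has $4g$ crossings, so $4g$ is its crossing number. This gives the first claim. The only hyperbolic knots with at most five crossings are $4_1=K(2/5)$ and the two-bridge knot $5_2$, which gives the second.
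\end{proof}

The table lists the hyperbolic two-bridge knots with at most eight crossings. It includes every hyperbolic knot with at most seven crossings.

\begin{center}
\begin{tabular}{|l|l|}
\hline
With a veering triangulation & $4_1=K(2/5)$, \ $8_{12}=K(12/29)$\\
\hline
Without & $5_2$, $6_1$, $6_2$, $6_3$, $7_2$, $7_3$, $7_4$, $7_5$, $7_6$, $7_7$,\\
 & $8_1$, $8_2$, $8_3$, $8_4$, $8_6$, $8_7$, $8_8$, $8_9$, $8_{11}$, $8_{13}$, $8_{14}$\\
\hline
\end{tabular}
\end{center}

The first row continues with $K(70/169)$ and $K(408/985)$, and contains one knot of each genus. The number of two-bridge knots grows exponentially with the crossing number \cite{ES87}, so the proportion with a veering triangulation decays exponentially. No non-fibred two-bridge knot has a veering triangulation, and in particular the figure-eight knot is the only twist knot with one. Being fibred is not sufficient, as $6_2$, $6_3$, $7_6$ and $7_7$ show.

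\end{document}
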